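\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Ycoll}{\mathscr{Y}}
\newcommand{\SOn}{\mathrm{SO}(n)}
\newcommand{\On}{\mathrm{O}(n)}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\rot}{{\mathrm{rot}}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\Convc}{\mathrm{Conv}_{\mathrm{c}}(\mathbb{R}^n)}
\newcommand{\infconv}{\mathbin{\Box}}
\newcommand{\sq}{\mathbin{\vcenter{\hbox{\rule{.4ex}{.4ex}}}}}
\newcommand{\dssymb}{\hfill{\small //}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pos}{pos}

\title[An extremal principle for rotational epi-symmetrizations]{A short proof of the extremal principle for rotational epi-symmetrizations}
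\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We give a short proof of a theorem of Hoehner and Mussnig (2026), which carries an extremal principle of Schneider ({\it Monatsh.\ Math.}, 1967) over to generalized outer linearizations of coercive convex functions. Once finitely many slopes are fixed, an outer linearization is described by a vector of intercepts, and rotational epi-symmetrization replaces this vector by its mean over all rotations. The inequality then holds because a closed convex set in $\R^k$ contains the mean of every integrable map into it. Arbitrary slope sets are reached by an increasing limit. The proof covers the theorem in full generality, including slopes on the boundary of the domain of the convex conjugate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schneider's principle for convex bodies}
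Among convex bodies of given mean width, balls have the largest volume. This is Urysohn's inequality, and Schneider \cite{Schneider-1967} found that it is one case of a general statement about circumscribed bodies. Let $n\geq 2$, let $K\subseteq\Rn$ be a convex body with support function $h_K$, and let $K_\rot$ be the centered ball with the mean width of $K$. A set $U$ of unit vectors whose positive hull $\pos(U)$ is $\Rn$ determines the circumscribed body
\[
P(K,U):=\{x\in\Rn:\,\langle x,u\rangle\leq h_K(u)\text{ for all }u\in U\}.
\]

\begin{thmx}[Schneider \cite{Schneider-1967}]\label{thm:schneider}
Let $\Phi$ be a real-valued functional on convex bodies that is upper semicontinuous, increasing, and concave with respect to Minkowski addition. For all $K$ and $U$ as above,
\[
\inf\nolimits_{\vartheta\in\SOn}\Phi(P(\vartheta K,U))\leq \Phi(P(K_\rot,U)).
\]
\end{thmx}

\noindent
One may in addition take the infimum over a family of sets $U$ on both sides. Urysohn's inequality is the case where $\Phi$ is the $n$th root of the volume and $U$ is the whole sphere.

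\subsection{The principle for convex functions}
Hoehner and Mussnig \cite{HM} recently extended Theorem~\ref{thm:schneider} to coercive convex functions $\psi$. Slopes take the place of normal vectors, and the ball is replaced by the rotational epi-symmetrization $\psi_\rot$, which Colesanti, Ludwig, and Mussnig \cite{CLM} had introduced for super-coercive functions. Related symmetrizations appear in \cite{Hoehner,Salani}.

The proof in \cite{HM}, the only earlier one known to us, adapts Schneider's method. It approximates $\psi_\rot$ by finite means of rotated copies of $\psi$, and must therefore control outer linearizations when the underlying function varies. For this purpose a stability theory, built on function-dependent ``balls'', is developed in \cite[Section~6]{HM}. This step is delicate because the domains of the conjugates vary as well (see Remark~\ref{re:boundary}).

Here we keep the function fixed and approximate the set of slopes. With $k$ slopes, the mean over all rotations is an ordinary integral in $\R^k$ and can be taken at once. Adding slopes one at a time produces an increasing sequence of functions, whose epi-convergence is immediate from the definition. Thus neither the approximation of $\psi_\rot$ nor the stability theory is needed for the main theorem.

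The ingredients are classical. Describing a polytope with prescribed normals by its support numbers goes back to Minkowski, and inequality \eqref{eq:concave} below is a finite-dimensional form of the concavity of circumscribed sets on which \cite{Schneider-1967} and \cite[Lemma~7.1]{HM} also rest. Reading Urysohn's inequality as Jensen's inequality for a randomly rotated body is familiar from the theory of random sets; compare Vitale \cite{Vitale}. Our contribution is to pass to finitely many slopes before averaging.

\subsection{Overview of the paper}
Section~\ref{sec:main} states the main theorem of \cite{HM} together with its companion for convex functionals. Section~\ref{sec:prelim} lists the textbook facts that we use, and Section~\ref{sec:existence} checks that the objects in the statements exist. Both inequalities are proved in Section~\ref{sec:proofs}. No result of \cite{HM} is used in the proofs.

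\section{Main results}\label{sec:main}

We keep the notation of \cite{HM}. The space $\Convc$ consists of the lower semicontinuous, convex functions $\psi\colon\Rn\to(-\infty,\infty]$ that are proper ($\psi\not\equiv\infty$) and coercive ($\psi(x)\to\infty$ as $|x|\to\infty$). It is closed under the operations
\[
(\psi_1\infconv\psi_2)(x):=\inf_{x_1+x_2=x}\big(\psi_1(x_1)+\psi_2(x_2)\big),\qquad (\lambda\sq\psi)(x):=\lambda\,\psi(x/\lambda),
\]
where $\lambda>0$. Functionals $\Phi\colon\Convc\to[-\infty,\infty]$ are assumed to take at most one of the two infinite values. Such a functional is \emph{concave} if
\[
\Phi(\lambda\sq\psi_1\infconv(1-\lambda)\sq\psi_2)\geq\lambda\Phi(\psi_1)+(1-\lambda)\Phi(\psi_2)
\]
for all $\psi_1,\psi_2\in\Convc$ and $\lambda\in(0,1)$, and \emph{convex} if $-\Phi$ is concave. It is \emph{monotone decreasing} if $\psi_1\leq\psi_2$ implies $\Phi(\psi_1)\geq\Phi(\psi_2)$. Semicontinuity of functionals refers to epi-convergence, which is recalled in Section~\ref{sec:prelim}.

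Put $G:=\SOn$ if $n\geq2$ and $G:=\mathrm{O}(1)=\{\pm1\}$ if $n=1$. Integrals over $G$ are taken with respect to the Haar probability measure. Writing
\[
\Leg\psi(y):=\sup\nolimits_{x\in\Rn}\big(\langle x,y\rangle-\psi(x)\big)
\]
for the \emph{convex conjugate}, the \emph{rotational epi-symmetrization} of $\psi\in\Convc$ is the function $\psi_\rot\in\Convc$ determined by
\begin{equation}\label{eq:rot}
\Leg\psi_\rot(y)=\int_G\Leg\psi(\vartheta^{-1}y)\dint\vartheta,\qquad y\in\Rn;
\end{equation}
see Lemma~\ref{le:rot}. We begin with the companion result, which does not involve slopes.

\begin{theorem}[{Hoehner and Mussnig \cite[Theorem~2.1]{HM}}]\label{thm:convex}
Let $\Psi\colon\Convc\to[-\infty,\infty]$ be convex and such that $\Psi(\psi\circ\vartheta^{-1})=\Psi(\psi)$ for all $\psi\in\Convc$ and $\vartheta\in G$. If $n\geq2$, let $\Psi$ also be lower semicontinuous. Then
\[
\Psi(\psi_\rot)\leq\Psi(\psi)
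\]
for all $\psi\in\Convc$.
\end{theorem}

We have $\langle\cdot,y\rangle-t\leq\psi$ exactly when $t\geq\Leg\psi(y)$. The supremum of the affine minorants of $\psi$ with slopes in $Y\subseteq\Rn$, called the \emph{generalized outer linearization} of $\psi$, is therefore
\begin{equation}\label{eq:q}
q_{\psi,Y}(x):=\sup\nolimits_{y\in Y}\big(\langle x,y\rangle-\Leg\psi(y)\big),\qquad x\in\Rn.
\end{equation}
Only slopes in $\dom(\Leg\psi):=\{y:\,\Leg\psi(y)<\infty\}$ contribute to it. Let $r(\psi)\in(0,\infty]$ be the largest $r$ such that $\Leg\psi$ is finite on $\{y:\,|y|<r\}$, and let $\Ycoll_\psi$ be the family of all $Y\subseteq\Rn$ with
\[
\pos\{y\in Y:\,|y|<r(\psi)\}=\Rn.
\]
The other points of $Y$ are arbitrary. For a collection $\mathcal{Y}$ of slope sets, put
\[
\Phi^*(\psi,\mathcal{Y}):=\inf\{\Phi(q_{\psi\circ\vartheta^{-1},Y}):\,\vartheta\in G,\ Y\in\mathcal{Y}\}.
\]
The main theorem is the following analogue of Theorem~\ref{thm:schneider}.

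\begin{theorem}[{Hoehner and Mussnig \cite[Theorem~2.2]{HM}}]\label{thm:main}
Let $\psi\in\Convc$ and $\mathcal{Y}\subseteq\Ycoll_\psi$. Then $q_{\psi\circ\vartheta^{-1},Y}$ and $q_{\psi_\rot\circ\vartheta^{-1},Y}$ belong to $\Convc$ for all $Y\in\mathcal{Y}$ and $\vartheta\in\On$, and
\[
\Phi^*(\psi,\mathcal{Y})\leq\Phi^*(\psi_\rot,\mathcal{Y})
\]
for every upper semicontinuous, concave, monotone decreasing $\Phi\colon\Convc\to[-\infty,\infty]$.
\end{theorem}

\section{Background and preliminaries}\label{sec:prelim}

The first lemma is contained in \cite[Theorems~11.1 and~11.8]{RW}, where functions that are coercive in our sense are called level-bounded.

\begin{lemma}\label{le:conj}
Convex conjugation is an involution on the set of proper, lower semicontinuous, convex functions on $\Rn$. Such a function is coercive precisely when its conjugate is finite near the origin.
\end{lemma}

For $\psi,\psi_1,\psi_2\in\Convc$, $\vartheta\in\On$, and $\lambda>0$, the definitions give
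\begin{equation}\label{eq:rules}
\begin{gathered}
\Leg(\psi\circ\vartheta^{-1})=(\Leg\psi)\circ\vartheta^{-1},\\
\Leg(\psi_1\infconv\psi_2)=\Leg\psi_1+\Leg\psi_2,\qquad \Leg(\lambda\sq\psi)=\lambda\,\Leg\psi.
\end{gathered}
\end{equation}

A sequence $\varphi_j$ \emph{epi-converges} to $\varphi$ if, at each $x\in\Rn$, we have $\liminf_j\varphi_j(x_j)\geq\varphi(x)$ for all sequences $x_j\to x$, and $\varphi_j(x_j)\to\varphi(x)$ for at least one of them. If this happens in $\Convc$ and $\Phi$ is upper semicontinuous, then $\Phi(\varphi)\geq\limsup_j\Phi(\varphi_j)$.

The next lemma is needed only for Theorem~\ref{thm:convex}. It combines \cite[Theorem~7.17]{RW}, applied to the conjugates, with the continuity of conjugation under epi-convergence \cite[Theorem~11.34]{RW}. The former requires $\dom(\Leg\varphi)$ to have interior points, which holds by Lemma~\ref{le:conj}.

\begin{lemma}\label{le:dense}
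Let $\varphi,\varphi_1,\varphi_2,\ldots\in\Convc$. If $\Leg\varphi_j\to\Leg\varphi$ pointwise on a dense subset of $\Rn$, then $\varphi_j$ epi-converges to $\varphi$.
\end{lemma}

\section{Existence of symmetrizations and outer linearizations}\label{sec:existence}

The two routine verifications of this section correspond to \cite[Lemma~4.1 and Section~5]{HM}.

\begin{lemma}\label{le:rot}
For $\psi\in\Convc$, exactly one $\psi_\rot\in\Convc$ satisfies \eqref{eq:rot}. It is $\On$-invariant, and $r(\psi_\rot)\geq r(\psi)$.
\end{lemma}

\begin{proof}
The function $\Leg\psi$ is lower semicontinuous, hence Borel measurable. It is bounded below on bounded sets, since $\Leg\psi\geq\langle x_o,\cdot\rangle-\psi(x_o)$ for any $x_o$ with $\psi(x_o)<\infty$. So the integral in \eqref{eq:rot} defines a function $v\colon\Rn\to(-\infty,\infty]$, which is convex and, by Fatou's lemma, lower semicontinuous. On the open ball $\{|y|<r(\psi)\}$ the convex function $\Leg\psi$ is finite and thus continuous, so $v$ is finite there. By Lemma~\ref{le:conj}, $\psi_\rot:=\Leg v$ is the unique element of $\Convc$ with conjugate $v$. As $G$ acts transitively on centered spheres, $v$ is $\On$-invariant, and so is $\Leg v$.
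\end{proof}

Given slopes $y_1,\ldots,y_k$ with $\pos\{y_1,\ldots,y_k\}=\Rn$, we associate with each $a\in\R^k$ the function
\begin{equation}\label{eq:p}
p_a(x):=\max\nolimits_{1\leq i\leq k}\big(\langle x,y_i\rangle-a_i\big),\qquad x\in\Rn.
\end{equation}
Every unit vector $x$ is a nonnegative combination of the $y_i$, so $\max_i\langle x,y_i\rangle>0$. By compactness of the sphere, there is $\delta>0$ with $p_a(x)\geq\delta|x|-\max_i a_i$ for all $x\in\Rn$. Hence $p_a\in\Convc$.

\begin{lemma}\label{le:q}
Let $\psi\in\Convc$ and $Y\in\Ycoll_\psi$. There is a finite set $Y_o\subseteq\{y\in Y:\,|y|<r(\psi)\}$ with $\pos(Y_o)=\Rn$. Moreover, $q_{\varphi,Y}\in\Convc$ for every $\varphi\in\Convc$ with $r(\varphi)\geq r(\psi)$.
\end{lemma}

\begin{proof}
Write each of the signed basis vectors $\pm e_1,\ldots,\pm e_n$ as a nonnegative combination of finitely many $y\in Y$ with $|y|<r(\psi)$, and let $Y_o$ consist of the points used. Since $\Leg\varphi$ is finite on $Y_o$, the function $q_{\varphi,Y_o}$ has the form \eqref{eq:p}. Now $q_{\varphi,Y_o}\leq q_{\varphi,Y}\leq\varphi$ shows that $q_{\varphi,Y}$ is coercive and proper. As a supremum of affine functions, it is convex and lower semicontinuous.
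\end{proof}

\section{Proofs of Theorem~\ref{thm:convex} and Theorem~\ref{thm:main}}\label{sec:proofs}

We first treat finitely many slopes.

\begin{lemma}\label{le:finite}
Let $\Phi$ be as in Theorem~\ref{thm:main}, let $\psi\in\Convc$ and $Y\in\Ycoll_\psi$, and put
\[
c:=\inf\nolimits_{\vartheta\in G}\Phi(q_{\psi\circ\vartheta^{-1},Y})\in[-\infty,\infty].
\]
Then $\Phi(q_{\psi_\rot,Z})\geq c$ for every finite set $Z\subseteq Y\cap\dom(\Leg\psi_\rot)$ with $\pos(Z)=\Rn$.
\end{lemma}

\begin{proof}
Let $Z=\{y_1,\ldots,y_k\}$, define $p_a$ by \eqref{eq:p}, and consider
\[
C:=\{a\in\R^k:\,\Phi(p_a)\geq c\}.
\]
The map $(x,a)\mapsto p_a(x)$ is a maximum of finitely many linear functions on $\Rn\times\R^k$, so it is continuous and convex. By its continuity, $p_b$ epi-converges to $p_a$ as $b\to a$. Since $\Phi$ is upper semicontinuous, $C$ is closed. By its convexity,
\[
p_{\lambda a+(1-\lambda)b}(x_1+x_2)\leq\lambda\,p_a\Big(\frac{x_1}{\lambda}\Big)+(1-\lambda)\,p_b\Big(\frac{x_2}{1-\lambda}\Big)
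\]
for $\lambda\in(0,1)$ and $x_1,x_2\in\Rn$, that is,
\begin{equation}\label{eq:concave}
p_{\lambda a+(1-\lambda)b}\leq\lambda\sq p_a\infconv(1-\lambda)\sq p_b.
\end{equation}
Since $\Phi$ is monotone decreasing and concave, $C$ is convex.

For $\vartheta\in G$, let
\[
a(\vartheta):=\big(\Leg\psi(\vartheta^{-1}y_1),\ldots,\Leg\psi(\vartheta^{-1}y_k)\big).
\]
The $i$th coordinate is bounded below and has the finite integral $\Leg\psi_\rot(y_i)$. Hence $a(\cdot)$ is integrable and finite almost everywhere. Wherever it is finite, \eqref{eq:rules} and $Z\subseteq Y$ give
\[
p_{a(\vartheta)}=q_{\psi\circ\vartheta^{-1},Z}\leq q_{\psi\circ\vartheta^{-1},Y},
\]
so that $a(\vartheta)\in C$ by the monotonicity of $\Phi$. Being an intersection of closed halfspaces, $C$ also contains the mean $\bar a:=\int_G a(\vartheta)\dint\vartheta$. This is the assertion, because $p_{\bar a}=q_{\psi_\rot,Z}$ by \eqref{eq:rot}.
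\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $\vartheta\in\On$, we have $r(\psi\circ\vartheta^{-1})=r(\psi)$ by \eqref{eq:rules}, while $\psi_\rot\circ\vartheta^{-1}=\psi_\rot$ and $r(\psi_\rot)\geq r(\psi)$ by Lemma~\ref{le:rot}. The first assertion thus follows from Lemma~\ref{le:q}.

Fix $Y\in\mathcal{Y}$, and take $Y_o$ from Lemma~\ref{le:q} and $c$ from Lemma~\ref{le:finite}. Like every subset of $\R^{n+1}$, the graph
\[
\Gamma:=\{(y,\Leg\psi_\rot(y)):\,y\in Y\cap\dom(\Leg\psi_\rot)\}
\]
is separable. Let $(y_j,\Leg\psi_\rot(y_j))$, $j\in\N$, be a dense sequence in $\Gamma$, with repetitions allowed, and set
\[
g_j:=q_{\psi_\rot,\,Y_o\cup\{y_1,\ldots,y_j\}},\qquad g:=q_{\psi_\rot,Y}.
\]
Lemma~\ref{le:finite} gives $\Phi(g_j)\geq c$ for all $j$.

For each $x$, the value $g(x)$ is the supremum over $\Gamma$ of the continuous function $(y,t)\mapsto\langle x,y\rangle-t$. By density, $g_j(x)$ increases to $g(x)$. If $x_j\to x$, then for each $m$ the continuity of $g_m$ yields
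\[
\liminf\nolimits_{j\to\infty} g_j(x_j)\geq\lim\nolimits_{j\to\infty}g_m(x_j)=g_m(x),
\]
and letting $m\to\infty$ we get $\liminf_j g_j(x_j)\geq g(x)$. So $g_j$ epi-converges to $g$, and upper semicontinuity gives
\[
\Phi(q_{\psi_\rot,Y})\geq\limsup\nolimits_{j\to\infty}\Phi(g_j)\geq c\geq\Phi^*(\psi,\mathcal{Y}).
\]
Since $\psi_\rot$ is $G$-invariant, the infimum of the left-hand side over $Y\in\mathcal{Y}$ is $\Phi^*(\psi_\rot,\mathcal{Y})$.
\qed

\begin{remark}
Concavity was used only to see that $C$ is convex. It can therefore be weakened to
\[
\Phi(\lambda\sq\psi_1\infconv(1-\lambda)\sq\psi_2)\geq\min\{\Phi(\psi_1),\Phi(\psi_2)\}.
\]
If all sets in $\mathcal{Y}$ are finite, then semicontinuity can be dropped as well. Indeed, a convex set in $\R^k$, closed or not, contains the mean of any integrable random vector that lies in it almost surely (see \cite[Corollary~2 and Remark~2]{BT}), and Lemma~\ref{le:finite} applies directly to $Z=Y\cap\dom(\Leg\psi_\rot)$.\dssymb
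\end{remark}

\begin{remark}\label{re:boundary}
The proof in \cite{HM} passes through the upper semicontinuity of $\Phi^*(\cdot,\mathcal{Y})$, stated in \cite[Proposition~6.8]{HM}. This property can fail when there are slopes on the boundary of $\dom(\Leg\psi)$. Let $n=1$ and $\Phi(\varphi):=\log\int_\R e^{-\varphi(x)}\dint x$, which satisfies the hypotheses of Theorem~\ref{thm:main} (see \cite[Sections~8 and~9.1]{HM}). Take
\[
\psi(x)=|x|,\qquad\psi_j(x)=(1-\tfrac1j)|x|\quad(j\geq3),\qquad Y=\{\pm\tfrac12,\pm1\}.
\]
Then $\psi_j$ epi-converges to $\psi$, and $Y$ lies in $\Ycoll_\psi$ and in every $\Ycoll_{\psi_j}$. However, $q_{\psi_j,Y}(x)=|x|/2$ and $q_{\psi,Y}(x)=|x|$, so that
\[
\Phi^*(\psi_j,\{Y\})=\log4>\log2=\Phi^*(\psi,\{Y\}).
\]
The proposition thus needs a further hypothesis, such as that of \cite[Lemma~6.6]{HM}, on which it relies and which requires all slopes to be interior to the domain of the conjugate. Theorem~\ref{thm:main} is nevertheless true as stated: in the proof above, a slope $y$ contributes to $q_{\psi_\rot,Y}$ exactly when $\vartheta\mapsto\Leg\psi(\vartheta^{-1}y)$ is integrable, and integrability is all that the averaging step requires.\dssymb
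\end{remark}

\subsection{Proof of Theorem~\ref{thm:convex}}
As $\Psi$ need not be monotone, here we do use finite means of rotated copies, as in \cite{HM,Schneider-1967}. We choose the rotations at random, a standard device for random sets and random convex functions \cite{AV,KW}. For $\vartheta_1,\vartheta_2,\ldots\in G$, let
\[
\varphi_m:=\tfrac1m\sq\big((\psi\circ\vartheta_1^{-1})\infconv\cdots\infconv(\psi\circ\vartheta_m^{-1})\big)\in\Convc.
\]
Convexity and invariance give $\Psi(\varphi_m)\leq\Psi(\psi)$, and by \eqref{eq:rules},
\[
\Leg\varphi_m(y)=\frac1m\sum_{i=1}^m\Leg\psi(\vartheta_i^{-1}y).
\]
If $n=1$, the choice $\vartheta_1=1$, $\vartheta_2=-1$ yields $\varphi_2=\psi_\rot$, and we are done.

If $n\geq2$, let the $\vartheta_i$ be independent and Haar distributed. For fixed $y$, the summands are independent, identically distributed, and bounded below, with mean $\Leg\psi_\rot(y)$. By the strong law of large numbers, $\Leg\varphi_m(y)\to\Leg\psi_\rot(y)$ almost surely. (If the mean is infinite, apply the law to the summands truncated at height $M\in\N$ and let $M\to\infty$.) Since $\mathbb{Q}^n$ is countable, some sequence of rotations gives convergence at all $y\in\mathbb{Q}^n$. For this sequence, $\varphi_m$ epi-converges to $\psi_\rot$ by Lemma~\ref{le:dense}, whence
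\[
\Psi(\psi_\rot)\leq\liminf\nolimits_{m\to\infty}\Psi(\varphi_m)\leq\Psi(\psi).
\]
\qed

\begin{thebibliography}{99}

\bibitem{AV}
Z.~Artstein and R.~A. Vitale, \emph{A strong law of large numbers for random compact sets}, Ann. Probab. \textbf{3} (1975), 879--882.

\bibitem{BT}
C.~Bayer and J.~Teichmann, \emph{The proof of Tchakaloff's theorem}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3035--3040. Numbering as in arXiv:math/0502473.

\bibitem{CLM}
A.~Colesanti, M.~Ludwig, and F.~Mussnig, \emph{The Hadwiger theorem on convex functions, I}, Geom. Funct. Anal. \textbf{34} (2024), 1839--1898.

\bibitem{Hoehner}
S.~Hoehner, \emph{On Minkowski symmetrizations of $\alpha$-concave functions and related applications}, arXiv:2301.12619.

\bibitem{HM}
S.~Hoehner and F.~Mussnig, \emph{Generalized outer linearizations and extremal properties of rotational epi-symmetrizations}, arXiv:2605.03797, May 2026.

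\bibitem{KW}
A.~J. King and R.~J.-B. Wets, \emph{Epi-consistency of convex stochastic programs}, Stochastics Stochastics Rep. \textbf{34} (1991), 83--92.

\bibitem{RW}
R.~T. Rockafellar and R.~J.-B. Wets, \emph{Variational Analysis}, Grundlehren Math. Wiss. 317, Springer, Berlin, 1998.

\bibitem{Salani}
P.~Salani, \emph{Combination and mean width rearrangements of solutions to elliptic equations in convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 763--783.

\bibitem{Schneider-1967}
R.~Schneider, \emph{Eine allgemeine Extremaleigenschaft der Kugel}, Monatsh. Math. \textbf{71} (1967), 231--237.

\bibitem{Vitale}
R.~A. Vitale, \emph{The Brunn--Minkowski inequality for random sets}, J. Multivariate Anal. \textbf{33} (1990), 286--293.

\end{thebibliography}

\end{document}
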